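# Free boundary Willmore minimizers of small area and every orientable topological type

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the result

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with boundary $S$ and interior unit normal $N$. Put $h^S=-dN$, $H^S=\operatorname{tr}h^S$ and $H_*=\max_S H^S$. Looking at a point of $S$ farthest from the origin shows that $H_*>0$.

For a compact surface $\Sigma$ with boundary, let $\mathcal M(S,\Sigma)$ be the set of smooth immersions $f:\Sigma\to\mathbb R^3$ with $f(\partial\Sigma)\subset S$ and $\partial_\eta f=N\circ f$, where $\eta$ is the interior unit conormal. Let $\mathcal M_\lambda(S,\Sigma)$ consist of those of area $2\pi\lambda^2$. The Euler–Lagrange equations of $W(f)=\frac14\int H^2d\mu$ in this class are
$$\Delta H+|A^\circ|^2H=\alpha H\ \text{ in }\Sigma,\qquad \partial_\eta H+h^S(\nu,\nu)H=0\ \text{ on }\partial\Sigma. \tag{1}$$

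**Previous results.** Alessandroni and Kuwert [AK] proved that there are at least two critical points when $\Sigma$ is a disc and $\lambda$ is small. These belong to a family of perturbed hemispheres $\phi^{a,\lambda}$, $a\in S$, of energy $2\pi-\pi H^S(a)\lambda+O(\lambda^2)$. They are not shown to minimize $W$.

Later, Kuwert and Lamm [KLa] proved boundary regularity by reflection for planar $S$, and J.-H. Metsch studied flows of, and foliations by, such hemispheres. For closed surfaces of small area in Riemannian 3-manifolds, Lamm and Metzger [LM] obtained minimizing spheres. Ikoma, Malchiodi and Mondino [IMM] obtained critical tori, using the explicit form and nondegeneracy of the Clifford torus.

To my knowledge, discs were the only small-area solutions of (1) known in a general domain, and arbitrary genus had not been treated in either setting.

**Theorem.** *Let $\Sigma$ be any compact connected orientable surface, of genus $\gamma\ge0$ with $b\geq1$ boundary components. There is $\lambda_0=\lambda_0(\Omega,\Sigma)>0$ such that the following hold for $0<\lambda<\lambda_0$.*

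**(a)** *$W$ attains its infimum on $\mathcal M_\lambda(S,\Sigma)$. Every minimizer is an embedding, maps the interior of $\Sigma$ into $\Omega$, and solves (1).*

**(b)** *As $\lambda\to0$,*
$$\min_{\mathcal M_\lambda(S,\Sigma)}W=\beta-\kappa\lambda+o(\lambda).$$
*Here $\beta\in[2\pi,4\pi)$ is the minimum of $W$ on $\mathcal M(P,\Sigma)$ for a plane $P$, and $\kappa$ is given by (8). For the disc $\kappa=\pi H_*$. For every other $\Sigma$, $\kappa>\pi H_*$.*

**(c)** *Let $f_k$ be minimizers with $\lambda_k\to0$. After passing to a subsequence, translating and reparametrizing, $\lambda_k^{-1}f_k$ converges in $C^\infty(\Sigma)$ to an embedded minimizer in a half-space. In particular no topology is lost.*

**(d)** *If $\Sigma$ is a disc, the minimizers are exactly the $\phi^{a,\lambda}$ for which $a$ minimizes $a\mapsto W(\phi^{a,\lambda})$.*

Thus the lower of the two solutions of [AK] is an absolute minimizer, and the restriction to discs is removed. In particular, **in every smooth bounded domain the number of distinct embedded solutions of area $2\pi\lambda^2$ tends to infinity as $\lambda\to0$.**

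Orientability is necessary for such a result, because a surface properly embedded in $\Omega$ near a boundary point doubles to a closed embedded surface in $\mathbb R^3$. I do not claim that $\lambda_0$ is uniform in $\Sigma$, or that there is a second solution of each non-disc type.

**Method.** The half-space minimizers are not explicit and may be degenerate. They also form a noncompact family, since Möbius maps can shrink all the topology to a point at no cost. The curvature of $S$ breaks this invariance at order $\lambda$ and favours long boundaries. The key fact is Proposition 4: every non-disc minimizer has a Möbius image whose boundary is longer than that of the hemisphere of equal area.

Comparison with the degenerate Möbius limit is an idea from [IMM]. The biharmonic replacement in Section 6 is Simon's [S].

## 2. Weak immersions

Let $X$ be a closed connected oriented surface, and let $\delta$ be the Euclidean metric. A *weak immersion* is a map $F\in W^{1,\infty}\cap W^{2,2}(X,\mathbb R^3)$ with $F^*\delta$ uniformly positive definite. The *pole* of a Möbius map is the point it sends to $\infty$. We use four known facts.

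**(F1)** (See [H, KLi, R2].) After a bi-Lipschitz reparametrization, $F$ is a weak immersion with $F^*\delta=e^{2u}g$, where $g$ is smooth with constant curvature and unit area, and $u\in L^\infty\cap W^{1,2}$. The energy is invariant under Möbius maps with pole off $F(X)$, and
$$\int|A|^2d\mu=4W(F)-4\pi\chi(X). \tag{2}$$
One has $W(F)\ge4\pi$ and $(\operatorname{diam}F(X))^2\le C\operatorname{Area}(F)W(F)$ [S]. If $W(F)<8\pi$, then $F$ is injective [LY]. Smooth surfaces of positive genus have $W\ge2\pi^2$ [MN], and by mollification so do $C^{1,1}$ ones.

**(F2)** ([MS], [H, Ch. 5].) There is $\varepsilon_0>0$ such that, if $F^*\delta=e^{2u}|dy|^2$ on a disc $D$ and $\int_D|A|^2d\mu\le\varepsilon_0$, then $u=v+w$ with $w$ harmonic and
$$\|v\|_{L^\infty}+\|Dv\|_{L^2}\le C\int_D|A|^2d\mu .$$
In such coordinates, $|D^2F|^2=e^{2u}(4|Du|^2+e^{2u}|A|^2)$.

**(F3)** ([KLi].) Suppose $\limsup W(F_k)<8\pi$. After passing to a subsequence and reparametrizing, the metrics $g_k$ of (F1) converge smoothly. Moreover, there are Möbius maps $T_k$ with poles off $F_k(X)$, and a finite set $B$, such that $T_kF_k\rightharpoonup F$ in $W^{2,2}_{\rm loc}(X\setminus B)$, with conformal factors locally uniformly bounded there. The limit is a conformal weak immersion of all of $X$, and $W(F)\le\liminf W(F_k)$.

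In [KLi] the threshold for compactness of the conformal classes is the minimum of $8\pi$ and the numbers $4\pi+\sum_i(\beta_{p_i}-4\pi)$. Here the genus is split into at least two positive parts $p_i$, and $\beta_p$ is the Willmore infimum in genus $p$. By [MN] these numbers are at least $4\pi^2-4\pi>8\pi$.

**(F4)** ([R1, R2].) A conformal weak immersion with $\frac d{dt}\big|_0W(F+t\varphi)=0$ for all $\varphi\in C^\infty(X,\mathbb R^3)$ is smooth.

We pass to subsequences freely, and we use isothermal charts for $g_k$ that converge smoothly. Say that $F_k\to F$ **tamely** if $F$ is an injective weak immersion, $g_k\to g$ smoothly, $\sup_k\|u_k\|_\infty<\infty$, $F_k\rightharpoonup F$ in $W^{2,2}(X)$, and $A_k\to A$ in $L^2(X)$. Then $F_k\to F$ uniformly and $DF_k\to DF$ boundedly almost everywhere. Tame convergence is preserved by convergent Möbius maps whose limit has its pole off $F(X)$.

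**Lemma 1.**

(i) *Suppose $F_k$ converges off a finite set $B$, in the sense of (F3), to an injective weak immersion $F$, and $W(F_k)\to W(F)$. Then the convergence is tame.*

(ii) *If $F_k\to F$ tamely, then*
$$\lim_{r\to0}\ \sup_{k,x}\int_{D_r(x)}|D^2F_k|^2=0, \tag{3}$$
*and there is $c>0$ with $|F_k(x)-F_k(x')|\ge c\operatorname{dist}(x,x')$ for large $k$.*

*Proof.* (i) The tensors $e^{-u_k}A_k$ have squared $L^2(g_k)$ norm $\int|A_k|^2d\mu_k$. They converge weakly to $e^{-u}A$ off $B$, and hence on $X$. By (2) their norms converge, so they converge strongly.

Thus (F2) applies on a fixed small disc about each point of $B$. The harmonic parts $w_k$ are bounded on an annulus, and hence inside it. This bounds $u_k$ in $L^\infty\cap W^{1,2}$ and $F_k$ in $W^{2,2}$ near $B$, which proves (i).

(ii) Apply (F2) on $D_{\sqrt r}(x)$. Since $w_k$ is bounded, $|Dw_k|\le Cr^{-1/2}$ on $D_r(x)$. Hence
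$$\int_{D_r}|Du_k|^2\le Cr+C\Big(\int_{D_{\sqrt r}}|A_k|^2d\mu_k\Big)^2,$$
and (3) follows.

Consequently every blow-up $r_k^{-1}(F_k(x_k+r_ky)-F_k(x_k))$ with $r_k\to0$ subconverges strongly in $W^{2,2}_{\rm loc}(\mathbb R^2)$ to an injective conformal linear map. Suppose the lower bound failed along pairs $x_k\ne x_k'$. Injectivity of $F$ forces $r_k=\operatorname{dist}(x_k,x_k')\to0$. The blow-up at this scale would then not be injective, a contradiction. ∎

## 3. The half-space problem

Write $z=x_3$ and $P=\{z=0\}$, and let $\rho$ be reflection in $P$. Let $\mathcal E$ be the class of weak immersions $F:X\to\mathbb R^3$ with $F\circ\sigma=\rho\circ F$, where $(X,\sigma)$ is diffeomorphic to the double of $\Sigma$ with its reflection. The reparametrization in (F1) preserves $\mathcal E$, because $\sigma$ becomes anticonformal and hence smooth. Put
$$\beta=\tfrac12\inf_{\mathcal E}W\ge 2\pi.$$

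Every $f\in\mathcal M(P,\Sigma)$ doubles to a $C^{1,1}$ element of $\mathcal E$. Conversely, if $F\in\mathcal E$ is injective, then $F^{-1}(P)=\operatorname{Fix}\sigma$. The two halves of $X$ are then mapped to opposite sides of $P$. If $F$ is also smooth, its upper half belongs to $\mathcal M(P,\Sigma)$.

We will use the following closure property.

**(S)** Suppose $F_k\in\mathcal E$ converges uniformly to a weak immersion $F$, with $g_k$ convergent and $u_k$ uniformly bounded. Then the involutions $\sigma_k$ subconverge smoothly and $F\in\mathcal E$.

Indeed, the $\sigma_k$ are isometries of $e^{2u_k}g_k$, so they are uniformly Lipschitz and anticonformal. They therefore subconverge smoothly. The limit has the same type because smoothly close involutions are conjugate.

**Lemma 2.** $\beta<4\pi$.

*Proof.* We join two spheres by catenoidal necks, in the spirit of [KP, KM]. In this proof the mirror is $\{x_2=0\}$.

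Choose $n=2\gamma+b$ distinct points $p_i\in\mathbb R^2$, symmetric about the line $x_2=0$, with exactly $b$ on that line. We modify $u_0=\sum_i\log|x-p_i|$ using radial cutoffs, respecting the symmetry.

On $R/2\le|x|\le R$, the $j$-th derivatives of $u_0-n\log|x|$ are $O(R^{-1-j})$. Cutting off this difference contributes $O(R^{-4})$ to $\int(\Delta u)^2$.

Near $p_i$, put $r=|x-p_i|$ and write $u_0=\log r+c_i+w_i$, with $w_i$ harmonic and $w_i(p_i)=0$. Multiply $w_i$ by a cutoff $\chi$ that vanishes for $r\le d^2$, equals $1$ for $r\ge d$, and satisfies $|D^j\chi|\le Cr^{-j}/|\log d|$ for $j=1,2$. This contributes $O(1/|\log d|)$.

Fix $R$ large and then $d$ small. We obtain $u$ on $D_R\setminus\{p_i\}$ with
$$u=n\log|x|\ \text{ near }\partial D_R,\qquad u=\log r+c_i\ \text{ for }r\le d^2,\qquad \int(\Delta u)^2<n^2/R^2 .$$

For small $\varepsilon$, the intermediate value theorem gives $\tau_i=1+o(1)$ with $\tau_i\log\frac2{\varepsilon\tau_i}=\log\frac2\varepsilon+c_i$. On $d^2/2\le r\le d^2$, the half-catenoid $z=\varepsilon\tau_i\operatorname{arcosh}(r/(\varepsilon\tau_i))$ differs from the graph $z=\varepsilon(\log\frac2\varepsilon+u)$ by $o(\varepsilon)$ in $C^2$. Interpolate between them there, and continue with the half-catenoids down to $z=0$. The resulting surface has energy $\frac{\varepsilon^2}4\int(\Delta u)^2+o(\varepsilon^2)$.

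Along $|x|=R$ it has constant height and slope $\tan\theta=n\varepsilon/R$. Close it with the large cap of the sphere tangent along this circle. That cap has energy $2\pi(1+\cos\theta)$. Adding the reflection in $z=0$ gives a closed embedded $C^{1,1}$ surface with
$$W=8\pi-\frac{2\pi n^2}{R^2}\varepsilon^2+\frac{\varepsilon^2}2\int(\Delta u)^2+o(\varepsilon^2)<8\pi .$$

Its half $\{x_2\ge0\}$ consists of two discs joined by $b$ bands and $\gamma$ tubes. This half is connected and orientable, with Euler characteristic $2-b-2\gamma$. It has one boundary curve between each two consecutive bands and one outer boundary curve, so $b$ in total. It is therefore diffeomorphic to $\Sigma$. ∎

**Proposition 3.** *If $F_k\in\mathcal E$ and $W(F_k)\to2\beta$, there are Möbius maps $T_k$ such that a reparametrized subsequence of $T_kF_k$ converges tamely to some $F\in\mathcal E$ with $W(F)=2\beta$. Every minimizer in $\mathcal E$ is, in conformal parametrization, a smooth embedding.*

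*Proof.* We prove the last statement first. For smooth $\varphi$ put $\varphi^*=\rho\circ\varphi\circ\sigma$. The first variation at a minimizer takes equal values on $\varphi$ and $\varphi^*$, by symmetry. It vanishes on $\varphi+\varphi^*$, by minimality. So it vanishes on $\varphi$, and (F4) gives smoothness. Injectivity follows from Lemma 2 and (F1).

Now apply (F3), obtaining $F_k'=T_kF_k$ with injective limit $F$ and $W(F)\le2\beta$. If $\Sigma$ is a disc, then $W(F)=4\pi$. By (F4) $F$ is smooth, so it is a round sphere. A translation and Lemma 1 finish this case.

Otherwise $X$ has positive genus, so the $\sigma_k$ are isometries of $g_k$. They subconverge smoothly to an involution $\sigma$ of the same type. The Möbius reflections $\rho_k=T_k\rho T_k^{-1}$ satisfy $\rho_kF_k'=F_k'\sigma_k$.

Evaluate this identity at three distinct points outside $B\cup\sigma(B)$. The Möbius group acts properly on triples of distinct points, so $\rho_k$ subconverges to a reflection $\rho_\infty$ in a sphere or plane, and $\rho_\infty F=F\sigma$.

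The mirror of $\rho_\infty$ meets $F(X)$ only in the curves $F(\operatorname{Fix}\sigma)$. Hence some Möbius map $T$ with pole off $F(X)$ carries it to $P$. Then $TF\in\mathcal E$, so $W(F)=2\beta$. By Lemma 1, $TT_kF_k\to TF$ tamely. ∎

Call $F\in\mathcal E$ **normalized** if $\operatorname{Area}(F)=4\pi$ and $0\in F(X)$. Let $\mathcal Z$ be the nonempty set of smooth normalized minimizers. For $F\in\mathcal Z$, let $L(F)$ be the length of $F(X)\cap P$.

**Proposition 4.** *If $\Sigma$ is not a disc, some $F\in\mathcal Z$ has $L(F)>2\pi$.*

*Proof.* Let $M$ be the upper half of an element of $\mathcal Z$, and let $\Gamma=\partial M$, so that $0\in\Gamma$.

*Step 1: $\Gamma$ is not a single round circle.* Otherwise $b=1$ and $\gamma\ge1$. Attaching the lower hemisphere bounded by $\Gamma$ gives a closed $C^{1,1}$ surface of genus $\gamma$. Its energy is $\beta+2\pi<6\pi<2\pi^2$, contradicting [MN].

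*Step 2: two inversions.* The unit normal $n$ of $M$ at $0$ lies in $P$. For small $t>0$, inversion about $\pm tn$ therefore gives the upper half of another minimizer. Its boundary length and area are
$$L_\pm=\int_\Gamma\frac{ds}{|x\mp tn|^2},\qquad \mathcal A_\pm=\int_M\frac{d\mu}{|x\mp tn|^4}.$$
If the proposition fails, then $L_\pm^2\le2\pi\mathcal A_\pm$ for both signs.

Since $|\langle x,n\rangle|\le C|x|^2$ on $M$, we have $|x\mp tn|^2=(|x|^2+t^2)(1\mp\xi)$ with $\xi=O(t)$ uniformly. Averaging over the two signs cancels the terms linear in $\xi$. By convexity of the square,
$$L_0^2\le2\pi\mathcal A_0\,(1+O(t^2)),\quad\text{where}\quad L_0=\int_\Gamma\frac{ds}{|x|^2+t^2},\quad \mathcal A_0=\int_M\frac{d\mu}{(|x|^2+t^2)^2}. \tag{4}$$

*Step 3: the area.* The double of $M$ is smooth and embedded, so $|\mu(M\cap B_r)-\pi r^2/2|\le C\min(r^4,r^2)$. Hence
$$\mathcal A_0=\int_0^\infty\frac{4r\,\mu(M\cap B_r)}{(r^2+t^2)^3}\,dr=\frac\pi{2t^2}+O(|\log t|).$$

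*Step 4: the length.* Let $c:[-l,l]\to P$ parametrize by arclength the component $\Gamma_0$ through $c(0)=0$. Since $|c(s)|^2=s^2+O(s^4)$,
$$0\le\frac1{|c|^2+t^2}-\frac1{s^2+t^2}\le\frac1{|c|^2}-\frac1{s^2}\le C.$$
Dominated convergence gives $L_0=\pi/t+\ell+o(1)$, where
$$\ell=\lim_{d\to0}\Big(\int_{d\le|s|\le l}\frac{ds}{|c|^2}-\frac2d\Big)+\int_{\Gamma\setminus\Gamma_0}\frac{ds}{|x|^2}.$$

As in [FHW], interpret the first integral as the length of the arc obtained by inverting about $0$. The distance between the endpoints of that arc is
$$\frac{|c(d)-c(-d)|}{|c(d)|\,|c(-d)|}=\frac2d+O(d).$$
Length minus endpoint distance is nonnegative and does not decrease as the arc grows. Its limit vanishes only if the inverted curve is a line, that is, only if $\Gamma_0$ is a circle. Step 1 therefore gives $\ell>0$.

Thus $L_0^2=\pi^2/t^2+2\pi\ell/t+o(1/t)$, whereas the right side of (4) is $\pi^2/t^2+O(|\log t|)$. This is a contradiction. ∎

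## 4. The first-order term

For injective $F\in\mathcal E$ and an ambient metric $\tilde g$, let $W_+(F,\tilde g)$ and $\mathcal A_+(F,\tilde g)$ be the energy and area of the part in $\{z>0\}$. With $\nu$ the Euclidean normal and $\tilde\Gamma$ the Christoffel symbols of $\tilde g$,
$$H_{\tilde g}=|\nu|_{\tilde g^{-1}}^{-1}\,(F^*\tilde g)^{ij}\,\big\langle\partial_{ij}F+\tilde\Gamma(\partial_iF,\partial_jF),\nu\big\rangle. \tag{5}$$

For a symmetric form $h=\sum_{i,j\le2}h_{ij}\,dx_i\,dx_j$ with constant coefficients, define
$$G(h,F)=\frac d{dt}\Big|_{t=0}W_+(F,\delta-2tz\,h).$$
By (5),
$$G(h,F)=\int_{\{z>0\}}\big(z\,q_2(A)+q_1(A)\big)\,d\mu, \tag{6}$$
where $q_j$ is a homogeneous polynomial of degree $j$ whose coefficients are smooth in $\nu$ and linear in $h$. In particular, $G$ is invariant under horizontal translations and continuous under tame convergence within $\mathcal E$.

**Lemma 5.** *For $F\in\mathcal Z$, $G(\mathrm{Id},F)=-L(F)$. For a unit sphere centred on $P$, $G(h,\cdot)=-\pi\operatorname{tr}h$.*

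*Proof.* Write $-2z\,\mathrm{Id}=-2z\,\delta+2z\,dz^2$. The second term is the variation of $\delta$ on $\{z>0\}$ under $x\mapsto x+\frac t2z|z|e_3$. These maps preserve $\mathcal E$, so this term contributes zero by minimality.

The first term is the variation of the metrics $e^{-2tz}\delta$. In these metrics the energy of the upper half $M$ is $\frac14\int_M|\vec H+2te_3^\perp|^2d\mu$. Its derivative at $t=0$ is
$$\int_M\langle\vec H,e_3\rangle\,d\mu=\int_M\Delta z\,d\mu=-L(F).$$

The sphere is a minimizer for the disc type. By rotational symmetry and linearity we may replace $h$ by $\frac12(\operatorname{tr}h)\mathrm{Id}$, which gives the second claim. ∎

Let $\mathcal F$ be the compact bundle of orthonormal tangent frames $e=(a;e_1,e_2)$ of $S$, and let $h_e$ be the matrix of $h^S(a)$ in the frame $e$. By (F1) and (6),
$$|G(h_e,F)|\le C\qquad\text{for normalized }F\text{ with }W(F)<8\pi. \tag{7}$$
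Define
$$\kappa=-\inf\{G(h_e,F):e\in\mathcal F,\ F\in\mathcal Z\}. \tag{8}$$

For the disc, Lemma 5 gives $\kappa=\pi H_*$. In general, the average of $G(h_e,F)$ over the frames at a maximum point of $H^S$ is $-\frac12H_*L(F)$. Proposition 4 therefore gives
$$\kappa>\pi H_*\qquad\text{if }\Sigma\text{ is not a disc}. \tag{9}$$

**Lemma 6.** *Let $F_k\in\mathcal E$ be normalized, with $W(F_k)\to2\beta$. Along a reparametrized subsequence, one of the following holds.*

(A) *$F_k$ converges tamely to some $F\in\mathcal Z$, and $\sigma_k$ converges smoothly.*

(B) *$\Sigma$ is not a disc, and $G(h,F_k)\to-\pi\operatorname{tr}h$ for every $h$.*

*Proof.* By Proposition 3, $F_k=T_k^{-1}F_k'$ with $F_k'\to F'$ tamely. Let $p_k$ be the pole of $T_k^{-1}$, and assume $p_k\to p\in\mathbb R^3\cup\{\infty\}$.

Suppose $p\notin F'(X)$. Write $T_k^{-1}$ as a convergent Möbius map with pole $p_k$, followed by a similarity. The normalization makes these similarities subconverge. Together with (S), this gives (A).

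Suppose $p\in F'(X)$. Then $d_k=\operatorname{dist}(p_k,F_k'(X))$ is positive and tends to $0$. Let it be attained at $x_k\in X$. Up to a similarity, $F_k$ equals
$$Y_k=V_k/|V_k|^2,\qquad V_k=(F_k'-p_k)/d_k .$$

Use isothermal coordinates $y$ centred at $x_k$ and rescaled by $d_k$. By (3), $V_k$ converges strongly in $W^{2,2}_{\rm loc}(\mathbb R^2)$, with bounded gradients, to an affine conformal parametrization of a plane at distance $1$ from $0$. Hence $Y_k$ converges in the same way to a round sphere minus the point $0$.

Let $X_{k,R}$ be the complement in $X$ of $\{|y|\le R\}$. Lemma 1 gives
$$|F_k'(x)-p_k|\ge\tfrac12|F_k'(x)-F_k'(x_k)|\ge c\operatorname{dist}(x,x_k).$$
Thus $Y_k(X_{k,R})\subset B_{C/R}(0)$, and its area is at most $C\int_{cRd_k}^\infty d_k^2r^{-3}dr\le C/R^2$.

The areas of $Y_k$ therefore converge to the area of the sphere, and the similarities subconverge. So $F_k$ converges on the $y$-plane to a unit sphere minus a point $q$. For large $k$,
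$$F_k(X_{k,R})\subset B_{C/R}(q),\qquad \operatorname{Area}(F_k|_{X_{k,R}})\le C/R^2. \tag{10}$$
The limit sphere is $\rho$-invariant, so it is centred on $P$.

If $X$ is a sphere, choose the original chart to be stereographic. Then $y$ is a global conformal reparametrization. Lemma 1(i) with $B=\{\infty\}$, together with (S), gives (A).

Otherwise (2) gives $\int|A_k|^2d\mu_k\ge16\pi$, while the limit sphere carries only $8\pi$. Hence the images in $\mathbb R^3$ of the measures $|A_k|^2d\mu_k$ converge to a measure with exactly one atom, at $q$. These measures are $\rho$-invariant, so $q\in P$.

Now (6), (10) and Cauchy–Schwarz show that $X_{k,R}$ contributes at most $C/R$ in absolute value to $G(h,F_k)$. Let $k\to\infty$ and then $R\to\infty$. Lemma 5 gives (B). ∎

## 5. Weak minimizers in $\Omega$

For $e\in\mathcal F$, define the Fermi chart
$$\Phi_e(x_1,x_2,z)=\xi+zN(\xi),\qquad \xi=\exp^S_a(x_1e_1+x_2e_2).$$
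Transition maps between these charts commute with $\rho$. The metrics $\tilde g^{e,s}=s^{-2}\Phi_e(s\,\cdot)^*\delta$ extend smoothly to $s=0$. The vector $\partial_z$ is a unit normal of $P$ for each of them, and
$$\tilde g^{e,s}=\delta-2sz\,h_e+O(s^2)$$
smoothly on bounded sets.

By (F1), we can fix $R_0$ so that every normalized $F$ with $W(F)<8\pi$ has image in $B_{R_0-1}$. Put
$$\mathcal C=\{F\in\mathcal E:\ W(F)<8\pi,\ \ 3\pi<\operatorname{Area}(F)<5\pi,\ \ F(X)\subset B_{R_0}\}.$$
For $F\in\mathcal C$, measurable $U\subset X$, small $s$ and $j=1,2$, formula (5) gives
$$|\partial_s^jW_+(F|_U,\tilde g^{e,s})|\le C\int_U(1+|A|^2)\,d\mu,\qquad|\partial_s\mathcal A_+(F,\tilde g^{e,s})|\le C. \tag{11}$$

For small $\lambda$ there is therefore a unique small $s>0$ with
$$s^2\mathcal A_+(F,\tilde g^{e,s})=2\pi\lambda^2, \tag{12}$$
and this $s$ is comparable to $\lambda$. We say that $(e,F)$ *represents* the image of the upper half of $F$ under $\Phi_e(s\,\cdot)$. This surface is embedded, its interior lies in $\Omega$, and its area is $2\pi\lambda^2$. Its energy is
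$$J_\lambda(e,F):=W_+(F,\tilde g^{e,s}).$$
If the upper half of $F$ is smooth and orthogonal to $P$, the represented surface belongs to $\mathcal M_\lambda(S,\Sigma)$.

For normalized $F\in\mathcal C$ we have $s=\lambda+O(\lambda^2)$. Hence, uniformly,
$$J_\lambda(e,F)=\tfrac12W(F)+\lambda G(h_e,F)+O(\lambda^2). \tag{13}$$
Let $m(\lambda)=\inf_{\mathcal F\times\mathcal C}J_\lambda$. Testing with $\mathcal F\times\mathcal Z$ gives, for small $\lambda$,
$$m(\lambda)\le\beta-\kappa\lambda+o(\lambda)<\beta. \tag{14}$$

**Lemma 7.** *Let $\lambda$ be small. Suppose $f$ belongs to $\mathcal M_\lambda(S,\Sigma)$, or is represented by a pair in $\mathcal F\times\mathcal C$. If $W(f)\le\beta$, then $f$ is represented by a pair with $F$ normalized.*

*Proof.* We first show that $\int|A|^2d\mu\le C$ and $\operatorname{diam}f\le C\lambda$. For represented surfaces this is clear, so let $f\in\mathcal M_\lambda(S,\Sigma)$.

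If $Y$ is a fixed compactly supported extension of $N$, the boundary length of $f$ is
$$-\int(\operatorname{div}_fY+\langle\vec H,Y\rangle)\,d\mu\le C\lambda.$$
The geodesic curvature of the boundary is $h^S(\tau,\tau)$, where $\tau$ is its unit tangent, so it is bounded. Gauss–Bonnet now bounds $\int|A|^2d\mu$.

Simon's monotonicity inequality [S, §1] states that
$$1\le C\big(r^{-2}\mu(f^{-1}B_r)+W(f|_{f^{-1}B_r})\big)$$
for balls centred on $f(\Sigma)$ that miss $f(\partial\Sigma)$. Take $r=K\lambda$, with $K$ a large constant. Then each such ball carries energy at least some $c>0$, and the boundary length is less than $r$.

By connectedness, $f(\Sigma)$ contains $\lfloor\operatorname{diam}f/(4r)\rfloor$ points at mutual distance at least $4r$. At most $b$ of the $r$-balls about them meet $f(\partial\Sigma)$. So there are at most $b+\beta/c$ such points, which proves the diameter bound.

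Now choose $e$ based at a point of $f(\partial\Sigma)$, and double $\lambda^{-1}\Phi_e^{-1}f$ across $P$. The result $F$ lies in $\mathcal E$. For smooth $f$ this follows from orthogonality, and for represented $f$ it follows because the transition maps commute with $\rho$.

The bounds above give $\operatorname{Area}(F)=4\pi+O(\lambda)$ and $W(F)=2W(f)+O(\lambda)<8\pi$. So $F$ is injective. Since $f$ leaves $S$ towards $\Omega$, it corresponds to the upper half of $F$. A dilation normalizes $F$. ∎

**Proposition 8.**

(i) *If $\lambda_k\to0$ and normalized pairs satisfy $J_{\lambda_k}(e_k,F_k)\le m(\lambda_k)+\lambda_k^2$, then a subsequence satisfies (A).*

(ii) *$m(\lambda)=\beta-\kappa\lambda+o(\lambda)$.*

(iii) *For small $\lambda$, the infimum $m(\lambda)$ is attained by a normalized pair.*

*Proof.* (i) Assume $e_k\to e$. Since $W(F_k)\ge2\beta$, relations (7), (13) and (14) give
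$$W(F_k)\to2\beta,\qquad\limsup G(h_{e_k},F_k)\le-\kappa.$$
In case (B), $G(h_{e_k},F_k)$ would converge to $-\pi\operatorname{tr}h_e\ge-\pi H_*$. This contradicts (9), so (A) holds.

(ii) Pairs as in (i) exist by (14) and Lemma 7. Along them $G(h_{e_k},F_k)\to G(h_e,F)\ge-\kappa$. So (13) gives the lower bound matching (14).

(iii) There is a constant $K$ such that, for all small $\lambda$, every normalized pair with $J_\lambda\le m(\lambda)+\lambda^2$ has a parametrization as in (F1) with
$$\operatorname{inj}(g)\ge1/K,\qquad\|u\|_\infty+\|F\|_{W^{2,2}(g)}\le K.$$
Otherwise there would be pairs with $\lambda_k<1/k$ violating this for $K=k$, contradicting (i).

Fix such a $\lambda$ and a normalized minimizing sequence $(e_j,F_j)$. By Mumford's compactness theorem we may assume that $g_j$ converges smoothly. We may also assume that $e_j\to e$, that $F_j\rightharpoonup F$ in $W^{2,2}$, and that $DF_j\to DF$ boundedly almost everywhere.

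Then $F$ is a normalized weak immersion. It lies in $\mathcal E$ by (S), and $W(F)\le2\beta+C\lambda<8\pi$ by (13). Thus $F\in\mathcal C$.

Since $F^{-1}(P)$ is a null set, the solutions $s_j$ of (12) converge to the solution for $(e,F)$. By (5), the mean curvature times the square root of the area density converges weakly in $L^2$ on compact subsets of $F^{-1}\{z>0\}$. Therefore $J_\lambda(e,F)\le\liminf J_\lambda(e_j,F_j)$. ∎

## 6. Regularity

**Proposition 9.** *Let $\lambda_k\to0$, and let $(e_k,F_k)$ be normalized minimizers of $J_{\lambda_k}$ satisfying (A). Let $M$ be the upper half of the limit. For large $k$, the upper half of $F_k(X)$ is the normal graph over $M$ of a smooth function $\varphi_k$, and $\varphi_k\to0$ in $C^\infty(M)$. The represented surfaces belong to $\mathcal M_{\lambda_k}(S,\Sigma)$ and solve (1).*

*Proof.* **Step 1: convergence in $C^1$.** Cover $X$ by finitely many isothermal charts that converge with $k$. Choose them so that each is either disjoint from its $\sigma_k$-image, or is a chart in which $\sigma_k$ is complex conjugation. The second kind is obtained by replacing a suitable coordinate $\zeta$ with $\frac12(\zeta+\overline{\zeta\circ\sigma_k})$.

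Consider coordinate discs $D_r$ that are centred on $\operatorname{Fix}\sigma_k$ or disjoint from their mirror image. Put
$$E_1(r)=\int_{D_r}|A_k|^2d\mu_k,\qquad E_2(r)=\int_{D_r}|Du_k|^2,\qquad \omega=\int_{D_r\setminus D_{r/2}}|D^2F_k|^2 .$$
Given a small $\varepsilon>0$, (3) provides $r_1$ such that all three are at most $\varepsilon$ when $r\le r_1$.

Choose $t\in(r/2,r)$ such that $DF_k$ restricts to a $W^{1,2}$ function on $\partial D_t$ and $t\int_{\partial D_t}|D^2F_k|^2\le C\omega$. On this circle, $DF_k$ is within $C\sqrt\omega$ of a constant conformal matrix $L_k$, whose norm is bounded above and below.

Let $Z$ be the biharmonic map on $D_t$ with the Cauchy data of $F_k$. On the unit disc, the Agmon–Miranda maximum principle [Ag] and the energy estimate bound the $C^1$ and $W^{2,2}$ norms of a biharmonic function by the $W^{1,2}(\partial D)$ norms of the function and its gradient. Subtracting an affine map and scaling gives
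$$\|DZ-L_k\|_\infty\le C\sqrt\omega,\qquad\int_{D_t}|D^2Z|^2\le C\omega .$$

Replace $F_k$ by $Z$ on $D_t$, and symmetrically on $\sigma_k(D_t)$. If the two discs coincide, $Z$ is equivariant by uniqueness. For $\varepsilon$ and $r_1$ small and $k$ large, the resulting map $F'$ belongs to $\mathcal C$. Its area and its parameter $s$ differ from those of $F_k$ by $O(r^2)$.

Put $U=D_t\cup\sigma_k(D_t)$. Minimality and (11) give
$$W(F_k|_U)-W(F'|_U)\le C\lambda_k\Big(\int_U|A_k|^2d\mu_k+\int_U|A'|^2d\mu'\Big)+Cr^2.$$
By (2), the left side equals $\frac14\big(\int_U|A_k|^2d\mu_k-\int_U|A'|^2d\mu'\big)$. Absorbing the term with $\lambda_k$, we obtain
$$E_1(r/2)\le C(\omega+r^2)\le C_1\big(E_1(r)-E_1(r/2)+E_2(r)+r^2\big).$$
Hence, with $\theta=C_1/(1+C_1)<1$ independent of $\varepsilon$ and $k$,
$$E_1(r/2)\le\theta E_1(r)+E_2(r)+r^2.$$

Next apply (F2) on $D_r$. Since $|Dw|^2$ is subharmonic,
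$$E_2(r/4)\le\tfrac14E_2(r)+C\varepsilon E_1(r).$$
For $E=E_1+E_2$ and $\varepsilon$ small, these two inequalities yield
$$E(r/8)\le(\theta+C\varepsilon)E_1(r)+\tfrac12E_2(r)+r^2\le\theta'E(r)+r^2,\qquad\theta'<1.$$
Iteration gives $E(r')\le C(r'/r)^{2\tau}(E(r)+r^2)$ for $r'\le r$ and some $\tau\in(0,1)$.

For a centre at small distance $d$ from the fixed line, use this estimate up to radius $d$. For radii $r\ge d$, the disc is contained in one of radius $2r$ centred on the line. It follows that $\int_{D_r}|D^2F_k|^2\le Cr^{2\tau}$ for all small discs, uniformly in $k$. Morrey's lemma bounds $F_k$ in $C^{1,\tau}$, so $F_k\to F$ in $C^1$.

**Step 2: the weak equation.** By Step 1, $F_k(X)$ is the normal graph over $F(X)$ of an even function $\varphi_k$, and $\varphi_k\to0$ in $C^1$. Its restriction to $M$ lies in
$$\mathcal V=\{v\in C^1(M)\cap W^{2,2}(M):\partial_\eta v=0\text{ on }\partial M\}.$$
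For $v\in\mathcal V$ and small $t$, the graph of the even extension of $\varphi_k+tv$ belongs to $\mathcal C$.

Differentiating $J_{\lambda_k}$ and (12) gives $I_k'(\varphi_k)v=0$ for all $v\in\mathcal V$, where
$$I_k(\varphi)=(W_+-\mu_k\mathcal A_+)(\operatorname{graph}\varphi,\tilde g^{e_k,s_k}),\qquad\mu_k=\frac{s_k\,\partial_sW_+}{2\mathcal A_++s_k\,\partial_s\mathcal A_+}.$$
The number $\mu_k$ is evaluated at the minimizer, and it tends to $0$ by (11).

By (5), the integrand of $I_k$ is a polynomial of degree two in $\nabla^2\varphi$, with coefficients smooth in $(x,\varphi,\nabla\varphi)$. These coefficients converge smoothly to those of the Euclidean energy $I_0$.

We have $I_0'(0)=0$. The form $Q=I_0''(0)$ equals $\frac12\int_M(\Delta v)^2$ plus terms containing at most one factor $\nabla^2v$. The $W^{2,2}$ estimate for the Neumann problem and interpolation give $\Lambda,c>0$ with
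$$Q(v,v)+\Lambda\|v\|_{L^2}^2\ge c\|v\|_{W^{2,2}}^2\qquad(v\in\mathcal V). \tag{15}$$

**Step 3: a classical comparison solution.** Let $\mathcal X=\{\varphi\in C^{4,1/2}(M):\partial_\eta\varphi=0\}$. For small $\varphi\in\mathcal X$, integration by parts gives
$$I_k'(\varphi)v=\int_M\mathsf E_k(\varphi)\,v+\int_{\partial M}\mathsf B_k(\varphi)\,v\qquad(v\in\mathcal V).$$
Here $\mathsf E_k$ and $\mathsf B_k$ are differential operators of orders four and three, depending smoothly on $(e_k,s_k,\mu_k)$. The limit operators $\mathsf E_0,\mathsf B_0$ vanish at $0$. Their linearizations there are $\frac12\Delta^2$ and $\frac12\partial_\eta\Delta$, up to lower order terms.

We claim that
$$(\mathsf E_0'(0)+\Lambda,\ \mathsf B_0'(0)):\mathcal X\to C^{0,1/2}(M)\times C^{1,1/2}(\partial M)$$
is an isomorphism. It is a compact perturbation of $\frac12\big((\Delta-1)^2,\partial_\eta(\Delta-1)\big)$, which is inverted by solving two Neumann problems. So it has index zero. It is injective by (15), which proves the claim.

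Since $\varphi_k\to0$ in $C^{0,1/2}$, the implicit function theorem gives $\psi_k\to0$ in $\mathcal X$ with
$$\mathsf E_k(\psi_k)+\Lambda\psi_k=\Lambda\varphi_k,\qquad \mathsf B_k(\psi_k)=0.$$

**Step 4: $\varphi_k=\psi_k$.** Put $v=\varphi_k-\psi_k\in\mathcal V$. Then $I_k'(\varphi_k)v=0$ and $I_k'(\psi_k)v=\Lambda\|v\|_{L^2}^2$. Hence
$$\int_0^1I_k''(\psi_k+tv)(v,v)\,dt+\Lambda\|v\|_{L^2}^2=0. \tag{16}$$

Write $w=\psi_k+tv$ and $j=|v|+|\nabla v|$. By the structure described in Step 2, the integrand of $I_k''(w)(v,v)-Q(v,v)$ is bounded by
$$o(1)\big(|\nabla^2v|^2+j^2\big)+C|\nabla^2w|\,|\nabla^2v|\,j+C\big(|\nabla^2w|+|\nabla^2w|^2\big)j^2 .$$
We have $|\nabla^2w|\le o(1)+|\nabla^2v|$ and $\sup j=o(1)$. So the integral of this bound is $o(1)\|v\|^2_{W^{2,2}}$. Now (15) and (16) force $v=0$ for large $k$.

Thus $\varphi_k\to0$ in $C^{4,1/2}$, and
$$\mathsf E_k(\varphi_k)=0,\qquad \partial_\eta\varphi_k=0,\qquad \mathsf B_k(\varphi_k)=0.$$
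The principal part of this problem is close to that of $(\Delta^2;\partial_\eta,\partial_\eta\Delta)$, up to constant factors. It is therefore elliptic and satisfies the complementing condition. Schauder theory [ADN] gives smoothness and uniform bounds of every order, so $\varphi_k\to0$ in $C^\infty$.

The graph meets $P$ orthogonally, so the represented surface lies in $\mathcal M_{\lambda_k}(S,\Sigma)$. Finally, $I_k'(\varphi_k)=0$ gives (1) by the first variation formula and the linearized boundary constraint of [AK, §1], which are derived there for arbitrary $\Sigma$. ∎

## 7. Proof of the theorem

For small $\lambda$, Proposition 8 provides a normalized minimizer of $J_\lambda$. Once $\lambda$ is small enough, every such minimizer represents an element of $\mathcal M_\lambda(S,\Sigma)$ that solves (1). Otherwise a sequence of counterexamples with $\lambda_k\to0$ would contradict Propositions 8(i) and 9.

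By (14) and Lemma 7, no element of $\mathcal M_\lambda(S,\Sigma)$ has energy below $m(\lambda)$. Moreover, every element with energy $m(\lambda)$ is represented by a normalized minimizer of $J_\lambda$. This proves **(a)**.

Part **(b)** follows from Proposition 8(ii), Lemma 2, Proposition 3 and (9).

Part **(c)** follows from Propositions 8(i) and 9. Indeed, $s_k/\lambda_k\to1$, and $s_k^{-1}(\Phi_{e_k}(s_k\,\cdot)-a_k)$ subconverges smoothly to a linear isometry.

For **(d)**, let $f$ be a minimizing disc, and let $a\in S$ be the point nearest to its centre of mass. By (c), in the rescaled chart of [AK, §3] at $a$, the surface is a radial graph over the unit hemisphere, and the graph function tends to $0$ smoothly as $\lambda\to0$. This graph has area $2\pi$ and two-dimensional barycentre $0$. It satisfies both boundary conditions, and its Willmore operator is a multiple of $H$.

By the uniqueness statement of [AK, Lemma 6], a small graph with these properties is the one defining $\phi^{a,\lambda}$. So $f=\phi^{a,\lambda}$ up to reparametrization. Every $\phi^{a',\lambda}$ is a competitor for $m(\lambda)$, so $\min_{a'}W(\phi^{a',\lambda})=m(\lambda)$. This proves (d). ∎
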